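\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prooffun}[theorem]{Proof of Theorem 1.3}
\newtheorem{proofmain}[theorem]{Proof of Theorem 1.2}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rhat}{\widehat{\RR}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Gal}{Gal}

\title{\bf Multiplicative relations among singular moduli\\ without Ax--Schanuel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
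\maketitle

\section{Introduction}

We give a short proof of the finiteness theorem of Pila and Tsimerman
\cite{PT} on multiplicatively dependent singular moduli. Beyond textbook
material, it uses only the Pila--Wilkie theorem, in its original form for
rational points, and Siegel's lower bound for class numbers.

Let $j$ be the modular invariant on the upper half plane $\HH$. Its values
at the imaginary quadratic points of $\HH$ are the \emph{singular moduli}.
We keep the terminology of \cite{PT}.

\begin{definition}
Pairwise distinct singular moduli $\sigma_1,\dots,\sigma_n$ form a
\emph{singular-dependent $n$-tuple} if they satisfy a relation
$\prod\sigma_k^{e_k}=1$ with $(e_1,\dots,e_n)\in\ZZ^n\setminus\{0\}$, while
every proper subset of them is multiplicatively independent.
\end{definition}

\begin{theorem}[Pila--Tsimerman]\label{main}
For every $n\ge1$ the set of singular-dependent $n$-tuples is finite.
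\end{theorem}

The proof in \cite{PT} is by point counting and has three further parts.
The first is a mixed Ax--Schanuel theorem for $j$ and $\exp$, built on
\cite{PTAx}. The second is a bound for the exponents $e_k$, obtained from
height estimates. The third is the multiplicative independence of distinct
functions $j(gz)$, $g\in\mathrm{GL}_2^+(\QQ)$, proved using trees of
lattices. Fowler \cite{Fowler} found an elementary proof of the third part
and extended the theorem to other modular functions.
Aslanyan--Eterovi\'c--Fowler \cite{AEF} treat differences of singular moduli,
and Fu--Zhao \cite{FZ} treat general Shimura varieties. Ax--Schanuel and
height estimates remain in use in \cite{Fowler,FZ}. Effective versions are
due to Riffaut \cite{Riffaut} for $n=2$ and to Bilu--Gun--Tron \cite{BGT} for
$n=3$. Our proof, like that of \cite{PT}, is ineffective.

We also follow the Pila--Zannier strategy \cite{PZ} of comparing a Galois
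orbit with a point count, but we retain only the absolute value of the
relation,
\[
e_1\log|j(z_1)|+\dots+e_n\log|j(z_n)|=0 .
\]
No multiple of $2\pi i$ now has to be counted. The $e_k$ are just parameters
of a definable family, so their size is irrelevant and no estimate for the
heights of singular moduli is needed. The one functional statement required
is the following.

\begin{theorem}\label{fun}
Let $U\subset\CC$ be an open disc and let $\phi_1,\dots,\phi_m:U\to\HH$ be
non-constant holomorphic functions of $w\in U$, algebraic over $\CC(w)$.
Suppose that the functions $j(\phi_1),\dots,j(\phi_m)$ are pairwise distinct.
Then $\prod j(\phi_k)^{e_k}$ is non-constant for every
$(e_1,\dots,e_m)\in\ZZ^m\setminus\{0\}$.
\end{theorem}

This contains \cite[Theorem 1.3]{PT}, and could be deduced from that result
together with the Ax--Lindemann theorem of \cite{Pila}. We use neither, and
prove it directly from the position of the zeros of $j$.

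Theorem \ref{fun} is proved in \S2. The classical arithmetic we need is
listed in \S3, the count is made in \S4, and Theorem \ref{main} is deduced in
\S5.

\section{Proof of Theorem 1.3}

As in \cite[\S4]{PT}, we look for a point at which just one factor vanishes.
Three other ideas are borrowed. Continuing the $\phi_k$ until one of them
reaches the boundary of $\HH$ is a step in the proof of Ax--Lindemann in
\cite{Pila}. The choice of $\phi_1$ below, with case (b), adapts Fowler's
argument for linear $\phi_k$ in \cite[\S2]{Fowler}. The use of finite
differences in case (c) comes from D\"orge's proof \cite{Dorge} of Hilbert's
irreducibility theorem.

Put $\Rhat=\RR\cup\{\infty\}$ and $\rho=(-1+\sqrt{-3})/2$. The zeros of $j$
form the orbit $\mathrm{SL}_2(\ZZ)\rho$. They are roots of integral quadratic
forms of discriminant $-3$, so each has the shape
\begin{equation}\label{zeros}
\frac{b+\sqrt{-3}}{2a},\qquad a,b\in\ZZ,\quad a\ge1,\quad b\text{ odd}.
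\end{equation}
In particular, a zero of $j$ either lies in $\rho+\ZZ$ or has imaginary part
at most $\sqrt3/4$.

\begin{proposition}\label{onezero}
Let $\phi_1,\dots,\phi_m$, $m\ge1$, be non-constant meromorphic functions on
a compact connected Riemann surface $S$, and let $\Omega\ne\emptyset$ be a
connected component of $\bigcap_k\phi_k^{-1}(\HH)$. If the functions
$j(\phi_k)$ on $\Omega$ are pairwise distinct, then at some point of $\Omega$
exactly one of them vanishes.
\end{proposition}

\begin{proof}
\emph{Choice of a boundary point.} The boundary $\partial\Omega$ separates
$\Omega$ from the non-empty open set where $\im\phi_1<0$. No finite set
disconnects $S$, so $\partial\Omega$ is infinite. For $P\in\partial\Omega$
all the $\phi_k(P)$ lie in $\HH\cup\Rhat$, and
\[
I(P)=\{k:\phi_k(P)\in\Rhat\}
\]
is non-empty because $\Omega$ is a component. Among the boundary points at
which no $\phi_k$ is ramified, choose $P_0$ with $I=I(P_0)$ of least
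cardinality. Take an open neighbourhood $N$ of $P_0$, free of ramification
points, with $\phi_k(N)\subset\HH$ for $k\notin I$. By minimality, $I(P)=I$
for every $P\in N\cap\partial\Omega$.

Let $P\in N\cap\partial\Omega$ and $k\in I$. Some open neighbourhood
$V\subset N$ of $P$ is mapped biholomorphically by $\phi_k$ onto a disc
centred at $\phi_k(P)$, where a disc centred at $\infty$ means a set
$\{|z|>R\}\cup\{\infty\}$. The half disc $V\cap\phi_k^{-1}(\HH)$ is
connected, contains $V\cap\Omega\ne\emptyset$, and misses $\partial\Omega$.
It therefore equals $V\cap\Omega$. Thus
\begin{equation}\label{local}
\Omega=\phi_k^{-1}(\HH)\quad\text{and}\quad
\partial\Omega=\phi_k^{-1}(\Rhat)\qquad\text{near $P$, for each $k\in I$.}
\end{equation}
In particular there is a point of $N\cap\partial\Omega$ at which some
$\phi_k$ takes a rational value. From now on $P$ is such a point.

\medskip
\emph{Normalisation.} Replacing $\phi_k$ by $\gamma\phi_k$ with
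$\gamma\in\mathrm{SL}_2(\ZZ)$ affects neither $\Omega$, nor $j(\phi_k)$, nor
\eqref{local}. We use this to move every rational value $\phi_k(P)$ to
$\infty$. Each $\phi_k(P)$ is now in $\HH$, or is $\infty$, or is a real
irrational number. At least one $\phi_k$ has a pole at $P$, and all such
poles are simple. Renumber so that $\phi_1(P)=\infty$ and
$|(\phi_k/\phi_1)(P)|\ge1$ whenever $\phi_k(P)=\infty$.

Use $z=\phi_1$ as a coordinate near $P$. Each $\phi_k$ becomes a Laurent
series in $1/z$, convergent for large $|z|$. By \eqref{local}, $\Omega$ is
given there by $\im z>0$, and for $k\in I$ the series $\phi_k$ is real for
real $z$ and so has real coefficients. For all integers $t\ge t_0$, say, the
point $z=t+\rho$ lies in $\Omega$ and is a zero of $j(\phi_1)$. For $k\ge2$
put
\[
T_k=\{t\in\ZZ:\ t\ge t_0,\ j(\phi_k(t+\rho))=0\}.
\]

\emph{Claim. For $k\ge2$ and integers $0<p<q$, there are only finitely many
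$t$ such that $t$, $t+p$ and $t+q$ all lie in $T_k$.}

\medskip
The claim implies that a block of $2m$ consecutive integers, taken far enough
out, has at most two elements in each of $T_2,\dots,T_m$. It then contains an
integer $t$ lying in none of them, and $z=t+\rho$ is the required point. To
prove the claim we consider three cases.

\medskip
(a) \emph{$\phi_k(P)\in\HH$.} Then $j(\phi_k)$ is holomorphic and
non-constant near $P$. Its zeros do not accumulate at $P$, so $T_k$ is
finite.

\medskip
(b) \emph{$\phi_k(P)=\infty$.} Then $\phi_k(z)=\alpha z+\beta+O(1/z)$ with
$\alpha,\beta$ real and $|\alpha|\ge1$, so
$\im\phi_k(t+\rho)\to\alpha\sqrt3/2$ as $t\to\infty$. Suppose that $T_k$ is
infinite. By \eqref{zeros} we have $\phi_k(t+\rho)\in\rho+\ZZ$ for all large
$t\in T_k$, and hence $\alpha=1$. The function $\phi_k(z)-z$ is then
holomorphic at $\infty$ and takes integer values at these points $t+\rho$.
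The values converge to $\beta$, so they are eventually equal to $\beta$.
Hence $\beta\in\ZZ$ and $\phi_k(z)=z+\beta$ identically. This gives
$j(\phi_k)=j(\phi_1)$ on $\Omega$, contrary to hypothesis. So $T_k$ is
finite.

\medskip
(c) \emph{$\phi_k(P)=\xi\in\RR\setminus\QQ$.} As $\phi_k$ is unramified at
$P$, we have $\phi_k(z)=\xi-\lambda/z+O(z^{-2})$ with $\lambda\ne0$. The
functions
\[
A(t)=\frac{\sqrt{-3}}{\phi_k(t+\rho)-\phi_k(t+\bar\rho)},\qquad
B(t)=A(t)\bigl(\phi_k(t+\rho)+\phi_k(t+\bar\rho)\bigr)
\]
are meromorphic at $t=\infty$. For $t\in T_k$ the number $\phi_k(t+\rho)$ has
the shape \eqref{zeros}, and $\phi_k(t+\bar\rho)$ is its complex conjugate, so
$A(t)=a$ and $B(t)=b$ are integers. The denominator in the definition of $A$
is $\lambda\sqrt{-3}\,t^{-2}+O(t^{-3})$. Hence, up to errors $O(1/t)$, the
functions $A$ and $B$ are quadratic polynomials with leading coefficients
$1/\lambda$ and $2\xi/\lambda$. The second difference
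\[
(\delta f)(t)=(q-p)f(t)-qf(t+p)+pf(t+q)
\]
annihilates $1$ and $t$, and sends $t^2$ to $M=pq(q-p)\ne0$. Therefore
\[
(\delta A)(t)\to M/\lambda,\qquad (\delta B)(t)\to2\xi M/\lambda
\qquad(t\to\infty).
\]
If $t,t+p,t+q\in T_k$ for infinitely many $t$, then both limits are limits of
integers, and so are integers. Their quotient $2\xi$ is then rational, a
contradiction.
\end{proof}

\begin{prooffun}
Discard the $\phi_k$ with $e_k=0$. The field $\CC(w,\phi_1,\dots,\phi_m)$ is
a finite extension of $\CC(w)$, so it is the function field of a compact
connected Riemann surface $S$. After passing to a smaller disc we may regard
$U$ as an open subset of $S$, and the $\phi_k$ as meromorphic functions on
$S$. Let $\Omega$ be the component of $\bigcap_k\phi_k^{-1}(\HH)$ containing
$U$. If $\prod j(\phi_k)^{e_k}$ were constant on $U$, it would be a non-zero
constant on $\Omega$. But it has a zero or a pole at the point given by
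Proposition \ref{onezero}.\qed
\end{prooffun}

\section{Arithmetic estimates}

We use three classical facts. From here on, $c_1,c_2,\dots$ denote positive
constants that depend only on the arguments shown. The \emph{discriminant} of
a singular modulus $j(\tau)$ is the discriminant $D<0$ of the primitive
integral quadratic polynomial vanishing at $\tau$. Let
$F=\{z\in\HH:|\re z|\le1/2,\ |z|\ge1\}$.

\subsection*{Reduced forms}

By reduction theory \cite[\S2]{Cox}, a singular modulus of discriminant $D$
equals $j(\tau)$ for some
\begin{equation}\label{reduced}
\tau=\frac{b+i\sqrt{|D|}}{2a}\in F,\qquad a,b\in\ZZ,\quad
|b|\le a\le\sqrt{|D|/3}.
\end{equation}
In particular $2a\le|D|$, and each discriminant belongs to only finitely many
singular moduli.

\subsection*{Ring class fields}

The singular moduli of discriminant $D$ form a single Galois orbit over
$\QQ$, whose size is the class number $h(D)$. Each of them generates the same
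field $H$ over $K=\QQ(\sqrt D)$. This field is Galois over $\QQ$, the group
$\Gal(H/K)$ is isomorphic to the (abelian) class group of discriminant $D$,
and complex conjugation acts on it by inversion:
\begin{equation}\label{dihedral}
\overline{gx}=g^{-1}\bar x\qquad(g\in\Gal(H/K),\ x\in H).
\end{equation}
See \cite[Lemma 9.3, Theorem 11.1, Proposition 13.2]{Cox}.

\subsection*{The size of the class group and of its $2$-torsion}

Siegel's theorem \cite{Siegel}, with the class number formula for orders
\cite[Theorem 7.24]{Cox}, gives an ineffective $c_1$ such that
\begin{equation}\label{siegel}
h(D)\ge c_1|D|^{1/4}.
\end{equation}
Let $\omega(D)$ be the number of primes dividing $D$. By Gauss's count of
ambiguous classes \cite[Proposition 3.11]{Cox} and the divisor bound, for
every $\epsilon>0$,
\begin{equation}\label{genus}
\#\{g\in\Gal(H/K):g^2=1\}\le2^{\omega(D)}\le c_2(\epsilon)|D|^\epsilon .
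\end{equation}

\section{Point counting}

\emph{Definable} means definable in $\RR_{\mathrm{an},\exp}$, which is an
o-minimal structure \cite{DM}. The restriction of $j$ to $F$ is definable
\cite{PS}. Indeed $z\mapsto e^{2\pi iz}$ is definable on $F$, where its
modulus is at most $e^{-\pi\sqrt3}$, and $e^{2\pi iz}j(z)$ is a power series
in $e^{2\pi iz}$ converging on the open unit disc.

The \emph{height} of a point of $\QQ^r$ is the largest absolute value of a
numerator or denominator of its coordinates, written in lowest terms. We need
the following case of \cite[Theorem 1.9]{PW}.

\begin{theorem}[Pila--Wilkie]\label{PWthm}
Let $Z\subset\RR^r\times\RR^{r'}$ be definable and let $\epsilon>0$. There is
a constant $c_3(Z,\epsilon)$ with the following property. If the fibre
$Z_y\subset\RR^r$ over a point $y\in\RR^{r'}$ contains no semi-algebraic set
of positive dimension, then for every $T\ge1$ it has at most
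$c_3(Z,\epsilon)T^\epsilon$ rational points of height at most $T$.
\end{theorem}

Taking absolute values creates the unwanted relations $|x|=|\bar x|$. The
next definition excludes them.

\begin{definition}
A tuple $(x_1,\dots,x_m)\in\CC^m$ is \emph{separated} if the $2m$ numbers
$x_1,\bar x_1,\dots,x_m,\bar x_m$ are pairwise distinct. In particular no
$x_k$ is zero.
\end{definition}

\begin{proposition}\label{count}
Let $m\ge1$ and $\epsilon>0$. Let $e_1,\dots,e_m$ be non-zero integers, let
$s\in\RR$, and let $D_1,\dots,D_m$ be negative discriminants with
$|D_k|\le\Delta$. Then there are at most $c_4(m,\epsilon)\Delta^\epsilon$
separated tuples $(x_1,\dots,x_m)$ such that each $x_k$ is a singular modulus
of discriminant $D_k$ and
\[
e_1\log|x_1|+\dots+e_m\log|x_m|=s .
\]
\end{proposition}

\begin{proof}
For arbitrary $(e,d,s)\in\RR^m\times\RR^m\times\RR$, let $Z_{e,d,s}$ be the
set of $(u,v)\in\RR^m\times\RR^m$ for which the numbers $z_k=u_k+id_kv_k$
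satisfy
\[
z_1,\dots,z_m\in F,\qquad (j(z_1),\dots,j(z_m))\text{ is separated},\qquad
\sum_k e_k\log|j(z_k)|=s .
\]
These sets are the fibres of one definable set $Z$, which depends only on
$m$.

Take the given $e$ and $s$, and $d_k=\sqrt{|D_k|}$. By \eqref{reduced}, each
tuple to be counted equals $(j(z_1),\dots,j(z_m))$ for a rational point of
$Z_{e,d,s}$ of height at most $\Delta$, with coordinates $u_k=b_k/(2a_k)$ and
$v_k=1/(2a_k)$. By Theorem \ref{PWthm} it suffices to show that this fibre
contains no semi-algebraic set of positive dimension.

Such a set would contain a non-constant arc $(u(w),v(w))$, $-1<w<1$, whose
coordinates are real analytic and algebraic over $\RR(w)$ (see
\cite[\S\S2.9, 8.1]{BCR}). The functions
\[
\phi_k=u_k+id_kv_k,\qquad \phi_k^*=-u_k+id_kv_k\qquad(1\le k\le m)
\]
extend to algebraic holomorphic maps from a small complex disc $U$ about $0$
into $\HH$, and they are not all constant. Since
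$j(-\bar z)=\overline{j(z)}$, we have
$j(\phi_k^*(w))=\overline{j(\phi_k(w))}$ for real $w$. Hence
\[
\prod_{k=1}^m j(\phi_k)^{e_k}\,j(\phi_k^*)^{e_k}=\exp(2s)
\]
for real $w\in U$, and so throughout $U$. The $2m$ functions
$j(\phi_k),j(\phi_k^*)$ take distinct non-zero values at $w=0$, by
separatedness. Moving the constant ones to the right-hand side, we obtain a
contradiction to Theorem \ref{fun}.
\end{proof}

\section{Proof of Theorem 1.2}

Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be a singular-dependent $n$-tuple, with
a non-trivial relation $\prod\sigma_k^{e_k}=1$. By minimality no $e_k$ is
zero, and hence no $\sigma_k$ is zero. Let $D_k$ be the discriminant of
$\sigma_k$, and put
\[
\Delta=\max_k|D_k|,\qquad L=\QQ\bigl(\sqrt{D_1},\dots,\sqrt{D_n}\bigr),\qquad
G=\Gal(\overline\QQ/L).
\]
Let $\Sigma$ be the orbit of $\sigma$ under $G$. Every $x\in\Sigma$ consists
of distinct non-zero singular moduli, of discriminants $D_1,\dots,D_n$, and
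satisfies $\sum e_k\log|x_k|=0$. Since $[L:\QQ]\le2^n$, the bound
\eqref{siegel} gives
\begin{equation}\label{lower}
\#\Sigma=[L(\sigma):L]\ge2^{-n}c_1\Delta^{1/4}.
\end{equation}

The points of $\Sigma$ need not be separated, but the coordinates at fault
take few values. Let
\[
E=\{x_k:\ x\in\Sigma,\ 1\le k\le n,\ \bar x_k\in\{x_1,\dots,x_n\}\}
\subset\CC .
\]

\begin{lemma}\label{few}
For every $\epsilon>0$ we have $\#E\le n^2c_2(\epsilon)\Delta^\epsilon$.
\end{lemma}

\begin{proof}
Fix $k$ and $l$, possibly equal, and consider the $g\in G$ with
$\overline{g\sigma_k}=g\sigma_l$. If there are any, then $\sigma_k$ and
$\sigma_l$ are conjugate over $\QQ$. They thus have the same discriminant,
and generate the same ring class field $H$ over
$K=\QQ(\sqrt{D_k})\subset L$. By \eqref{dihedral} the condition on $g$ reads
$g^2\sigma_l=\bar\sigma_k$. As $H=K(\sigma_l)$, this determines the square of
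$g|_H$ in the abelian group $\Gal(H/K)$. By \eqref{genus} there are at most
$c_2(\epsilon)\Delta^\epsilon$ possibilities for $g|_H$, and hence for
$g\sigma_k$. Now sum over $k$ and $l$.
\end{proof}

\begin{proofmain}
Divide $\Sigma$ into classes by recording, for each $k$, the value of $x_k$
if $x_k\in E$, and a blank otherwise. There are at most $(\#E+1)^n$ classes.

Fix a class, and let $J$ be its set of blank positions. A member $x$ of the
class is determined by $(x_k)_{k\in J}$. This tuple is separated, because the
$x_k$ are distinct and those with $k\in J$ lie outside $E$. Moreover
\[
\sum_{k\in J}e_k\log|x_k|=-\sum_{k\notin J}e_k\log|x_k|,
\]
and the right-hand side depends only on the class. So the class has one
member if $J$ is empty, and otherwise at most
$c_4(\#J,\epsilon)\Delta^\epsilon$ members by Proposition \ref{count}. With
Lemma \ref{few} we obtain
\begin{equation}\label{upper}
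\#\Sigma\le c_5(n,\epsilon)\Delta^{(n+1)\epsilon}.
\end{equation}
For $\epsilon=1/(5n+5)$, the inequalities \eqref{lower} and \eqref{upper}
bound $\Delta$ in terms of $n$. By \eqref{reduced}, this leaves finitely many
possibilities for $\sigma$.\qed
\end{proofmain}

\begin{remark}
Let $\sigma_1,\dots,\sigma_n$ be any distinct non-zero singular moduli, let
the $e_k$ be any non-zero integers, and put $y=\prod\sigma_k^{e_k}$. If $y$
is adjoined to $L$, then $\sum e_k\log|x_k|=\log|y|$ on $\Sigma$, and
\eqref{upper} follows as before. Hence, for every $\epsilon>0$,
\[
[\QQ(\sigma_1,\dots,\sigma_n):\QQ(y)]\le c_6(n,\epsilon)\Delta^\epsilon .
\]
In particular $\Delta$ is bounded in terms of $n$ and $[\QQ(y):\QQ]$ alone.
For $n=2$ and $\Delta\ge10^8$, Bilu--Gun--Tron \cite[Theorem 1.2]{BGT} show
that the index on the left is at most $2$.
\end{remark}

\end{document}
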